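\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title[Hessian estimates by a maximum principle]{Hessian estimates for the Lagrangian mean curvature equation by a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Bhattacharya's interior Hessian estimate for the Lagrangian mean curvature equation with supercritical phase. It applies the maximum principle once, and uses neither a Jacobi inequality nor integral estimates. The resulting bound is explicit, involves only the Lipschitz constant of the phase, and has the optimal exponential growth in the gradient.
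\end{abstract}
\maketitle

\section{Introduction}

This paper concerns interior Hessian bounds, in dimensions $n\ge2$, for solutions of
\begin{equation}\label{eq}
F(D^2u)=\sum_{i=1}^n\arctan\lambda_i=\psi(x),
\end{equation}
where $\lambda_1,\dots,\lambda_n$ denote the eigenvalues of $D^2u$. This is the Lagrangian mean curvature equation: the gradient of the phase $\psi$ determines the mean curvature of the graph $(x,Du(x))$ \cite{HL}. We work in the supercritical range $|\psi|\ge(n-2)\frac\pi2+\delta$, $\delta>0$. For $C^4$ solutions on $B_R$ with $C^{1,1}$ phase in this range, Bhattacharya \cite[Theorem 1.1]{B} proved
\begin{equation}\label{old}
|D^2u(0)|\le C_1\exp\Big[C_2\sup_{B_R}|Du|^{2n-2}/R^{2n-2}\Big],
\end{equation}
with constants determined by $n$, $\delta$ and the $C^{1,1}$ norm of $\psi$. We prove the following stronger statement, in which $|D^2u|=\max_i|\lambda_i|$.

\begin{theorem}\label{main}
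Let $u\in C^3(B_R)$ solve \eqref{eq} with $|\psi|\ge(n-2)\frac\pi2+\delta$. Then
\begin{equation}\label{new}
|D^2u(0)|\le\exp\Big[C\Big(1+R\sup_{B_R}|D\psi|\Big)\Big(1+\frac1R\sup_{B_R}|Du|\Big)\Big],
\qquad C=\frac{20n}{\sin^3\frac{\delta}{n+1}}.
\end{equation}
In particular, \eqref{old} holds with $C_2=C(1+R\sup_{B_R}|D\psi|)$ and $C_1=e^{2C_2}$.
\end{theorem}

\begin{remark}\label{sharp}
The exponent in \eqref{new} has the right order. Given $L,M\ge1$, put $\varepsilon=L/\sinh(LM)$ and $b=\cot\frac{\pi}{4n}$, and let
\[
u=w(x_1)+\tfrac b2(x_2^2+\dots+x_n^2),\qquad w''=(\varepsilon^2+L^2x_1^2)^{-1/2},\quad w'(0)=0.
\]
On $B_1$ the phase is supercritical with $\delta=\frac\pi4$, and $|D\psi|\le L$, $|Du|\le M+b$, while $u_{11}(0)=\sinh(LM)/L$. Exponential growth in the gradient occurs even for constant phase \cite[Theorem 1.3]{MS}.
\end{remark}

\begin{remark}
The norm of $\psi$ in \eqref{old} is to be taken after rescaling to a ball of fixed radius, as in the proof in \cite{B}. For $R\le1$ our constants are also controlled by the unscaled norm. For large $R$ no such bound is possible. Indeed, take $M=1$ in Remark \ref{sharp} and pass to $R^2u(x/R)$ with $R=R(L)$ large. The unscaled $C^{1,1}$ norm of the phase and $\sup|Du|/R$ then stay bounded as $L\to\infty$, but the Hessian at the origin does not.
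\end{remark}

For constant critical and supercritical phases, Hessian estimates are due to Warren--Yuan \cite{WY} and Wang--Yuan \cite{WaY}. The method of \cite{WaY} combines a Jacobi inequality, the Michael--Simon mean value and Sobolev inequalities, and an induction on the integrals of $\sigma_k(D^2u)$. Bhattacharya \cite{B} carried it over to $C^{1,1}$ supercritical phases, and Zhou \cite{Z} to Lipschitz ones. Ding \cite{D2} included Lipschitz critical phases by means of an Allard-type theorem. Thus it is already known that a Lipschitz phase suffices; our contribution is the proof. For constant phase, Shankar \cite{S} replaced the integral estimates by doubling and compactness, keeping the Jacobi inequality. Also for constant phase, exponents linear in the gradient were obtained under semiconvexity conditions by Ding \cite{D1} and Mooney--Shankar \cite{MS}, using mean value or weak Harnack inequalities for supersolutions.

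Our argument runs as follows. For a suitable $K$, the function $u+K|x|^2/2$ is uniformly convex, and its Legendre transform $v$ solves a uniformly elliptic equation with convex sublevel sets. To bound $D^2u$ from above is to bound $D^2v$ from below. Rather than differentiate an eigenvalue, we consider the height of $v$ over its tangent planes,
\[
E(p,q)=v(q)-v(p)-Dv(p)\cdot(q-p).
\]
This function is a supersolution of a degenerate elliptic equation in $(p,q)$. Comparison with an explicit barrier carries an obvious lower bound for $E$ at distant pairs of points to the diagonal, where $E$ measures $D^2v$.

Several ingredients are borrowed. The passage to $v$ is the Lewy--Yuan rotation \cite{Y1}, in the Legendre form of Chen--Shankar--Yuan \cite{CSY}. Rotating by a small angle so as to keep the level sets convex is Yuan's idea \cite{Y2}. Regularity was deduced from strong convexity of the transform in \cite{CSY,BS}, and quantitatively in \cite{MS}. The closest work in method is that of Hung--Liu--Trudinger \cite{HLT}, who obtain Hessian estimates for the $\sigma_2$ and Monge--Amp\`ere equations from localized two- and three-point maximum principles. Our use of the mixed derivative along $q-p$ follows Ishii--Lions \cite{IL}, and $E/|q-p|^2$ is an analogue of Andrews' noncollapsing quantity \cite{A}. Like \eqref{old}, our result requires $\delta>0$.

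Section 2 contains a concavity lemma and the Legendre transform. Section 3 gives the differential inequality for $E$. In Section 4 we construct the barrier and prove Theorem \ref{main}. Beyond calculus, we use only Birkhoff's theorem that a doubly stochastic matrix is a convex combination of permutation matrices.

\section{Preliminaries}

\subsection{Notations}
Balls are centered at the origin. Subscripts on $u,v,\psi,\eta$ denote derivatives, and repeated coordinate indices are summed. We write the eigenvalues of a symmetric matrix $A$ as $\cot\theta_1,\dots,\cot\theta_n$ with $\theta_i\in(0,\pi)$, call the $\theta_i$ the \emph{angles} of $A$, and set
\[
\Theta(A)=\theta_1+\dots+\theta_n=\frac{n\pi}2-F(A).
\]
The derivative of $\Theta$ at $A$ in the direction $X$ is $-\tr[(I+A^2)^{-1}X]$. The addition formula for the cotangent will be used in the form
\begin{equation}\label{add}
\cot(\theta_1+\theta_2)=h(\cot\theta_1,\cot\theta_2),\qquad h(r,s)=r-\frac{1+r^2}{r+s}.
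\end{equation}

\subsection{Concavity}
The next lemma is a form of the known concavity of the supercritical phase operator \cite{Y2,CPW,T}. We give a direct proof.

\begin{lemma}\label{concave}
If $A,B$ are symmetric matrices with $\Theta(A),\Theta(B)<\pi$, then
\[
\tr\big[(I+A^2)^{-1}(A-B)\big]\le\frac{|\Theta(A)-\Theta(B)|}{\sin\Theta(B)}.
\]
\end{lemma}

\begin{proof}
Let $\theta_i$ and $\beta_i$ be the angles of $A$ and $B$, in any order, and put
\[
J(\theta,\beta)=\sin^2\theta\,(\cot\theta-\cot\beta)=\frac{\sin\theta\,\sin(\beta-\theta)}{\sin\beta}.
\]
Since $1/z$ and $r^2/z$ are convex on $\{z>0\}$, the function $h$ is concave on $\{r+s>0\}$. This half-plane contains $(\cot\theta_1,\cot\theta_2)$ and $(\cot\beta_1,\cot\beta_2)$, because $\theta_1+\theta_2<\pi$ and $\beta_1+\beta_2<\pi$. By \eqref{add}, the partial derivatives of $h$ at the first point are $\sin^2\theta_i/\sin^2(\theta_1+\theta_2)$. As $h$ lies below its tangent plane there,
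\[
J(\theta_1,\beta_1)+J(\theta_2,\beta_2)\le J(\theta_1+\theta_2,\beta_1+\beta_2).
\]
By induction, $\sum_iJ(\theta_i,\beta_i)\le J(\Theta(A),\Theta(B))$ for every ordering of the angles. If $e_i$ and $f_j$ are corresponding orthonormal eigenvectors of $A$ and $B$, the matrix with entries $(e_i\cdot f_j)^2$ is doubly stochastic. Birkhoff's theorem therefore gives
\[
\tr\big[(I+A^2)^{-1}(A-B)\big]=\sum_{i,j}(e_i\cdot f_j)^2J(\theta_i,\beta_j)\le J(\Theta(A),\Theta(B)).
\]
Finally, $J(\theta,\beta)\le|\theta-\beta|/\sin\beta$.
\end{proof}

\subsection{The Legendre transform}\label{setup}
Until the last step of the paper, $u$ is a $C^3$ solution of \eqref{eq} on a ball slightly larger than $B_2$, with $Du(0)=0$ and $\psi\ge(n-2)\frac\pi2+\delta$. The last condition reads $\Theta(D^2u)\le\pi-\delta$; in particular $\delta<\pi$. Set
\[
\alpha=\frac\delta{n+1},\qquad K=\cot\alpha,\qquad \kappa=\frac1{\sin\alpha}=\sqrt{1+K^2},\qquad L=\sup_{B_2}|D\psi|.
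\]
If $\theta_i$ are the angles of $D^2u$, then
\begin{equation}\label{range}
\text{each $\theta_i+\alpha$, and also $\textstyle\sum_i(\theta_i+\alpha)$, lies in $[\alpha,\pi-\alpha]$.}
\end{equation}
Hence the Hessian of $U=u+K|x|^2/2$ has eigenvalues
\begin{equation}\label{convex}
\lambda_i+K=\frac{\sin(\theta_i+\alpha)}{\sin\alpha\,\sin\theta_i}\ge\frac1{\sin\theta_i}=\sqrt{1+\lambda_i^2}\ge1.
\end{equation}
So $DU$ is a $C^2$ diffeomorphism onto its image, fixes the origin, and does not decrease distances. The open set $\Omega=DU(B_2)$ has boundary $DU(\partial B_2)$ and therefore contains $B_2$. The Legendre transform of $U$ is defined near $\overline\Omega$ by $v(DU(x))=x\cdot DU(x)-U(x)$. It satisfies
\[
Dv=(DU)^{-1},\qquad D^2v(DU(x))=(D^2U(x))^{-1}>0.
\]
In particular $v\in C^3$, the map $Dv$ is monotone, and
\begin{equation}\label{inout}
|Dv|\le1\ \text{ on }\overline B_1,\qquad |Dv|=2\ \text{ on }\partial\Omega.
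\end{equation}

Let $A(p)=KI-\kappa^2D^2v(p)$. Its eigenvalues are $h(K,\lambda_i)=\cot(\theta_i+\alpha)$, evaluated at $x=Dv(p)$. Thus \eqref{eq} becomes
\begin{equation}\label{rotated}
\Theta(A(p))=\frac{n\pi}2+n\alpha-\psi(Dv(p))\in[\alpha,\pi-\alpha].
\end{equation}
The matrix $(a^{ij})=\kappa^2(I+A^2)^{-1}$ has eigenvalues $\sin^2(\theta_i+\alpha)/\sin^2\alpha$, so by \eqref{range}
\begin{equation}\label{elliptic}
I\le(a^{ij})\le\kappa^2I.
\end{equation}

\section{The two-point inequality}

For $p,q\in\overline\Omega$ let
\[
E(p,q)=v(q)-v(p)-Dv(p)\cdot(q-p).
\]
With $x=Dv(p)$ and $y=Dv(q)$, the definition of $v$ and \eqref{convex} give
\begin{equation}\label{lower}
E(p,q)=U(x)-U(y)-DU(y)\cdot(x-y)\ge\tfrac12|Dv(p)-Dv(q)|^2.
\end{equation}
In particular $E>0$ when $p\ne q$. For such pairs write $t=|q-p|$ and $\nu=(q-p)/t$, and define
\[
\cL=a^{ij}(p)(\partial_{p_i}+\partial_{q_i})(\partial_{p_j}+\partial_{q_j})
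-2\nu_i\nu_j\,\partial_{p_i}\partial_{q_j}+\frac2t\,\nu_i\,\partial_{p_i}.
\]
This operator is degenerate elliptic, since by \eqref{elliptic}, for all $\xi,\zeta\in\mathbb R^n$,
\[
a^{ij}(\xi_i+\zeta_i)(\xi_j+\zeta_j)-2(\nu\cdot\xi)(\nu\cdot\zeta)\ge(\nu\cdot\xi)^2+(\nu\cdot\zeta)^2\ge0.
\]

\begin{proposition}\label{super}
For distinct $p,q\in\Omega$,
\[
\cL E\le\kappa L\,\big(|D_pE|+|D_qE|\big).
\]
\end{proposition}

\begin{proof}
We have
\[
D_pE=-D^2v(p)(q-p),\qquad D_qE=Dv(q)-Dv(p),\qquad \partial_{p_i}\partial_{q_j}E=-v_{ij}(p).
\]
The last two terms of $\cL E$ are thus $2v_{\nu\nu}(p)$ and $-2v_{\nu\nu}(p)$. They cancel, leaving
\[
\cL E=a^{ij}(p)\big[v_{ij}(q)-v_{ij}(p)\big]-a^{ij}(p)\,v_{ijk}(p)\,(q_k-p_k).
\]
The first term equals $\tr[(I+A(p)^2)^{-1}(A(p)-A(q))]$. By Lemma \ref{concave} and \eqref{rotated}, it is at most
\[
\kappa\,|\psi(Dv(q))-\psi(Dv(p))|\le\kappa L|D_qE|.
\]
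Differentiating \eqref{rotated} gives $a^{ij}v_{ijk}=-\psi_l(Dv)\,v_{lk}$. Hence the second term, with its sign, equals $-D\psi\cdot D_pE\le L|D_pE|$.
\end{proof}

\section{Hessian Estimates}

\subsection{The barrier}
Fix $N=4\kappa L+4n\kappa^2$ and let
\[
\Phi(p,q)=\omega(t)\,\eta(m),\qquad m=\frac{2p+q}3,\quad \omega(t)=t^2e^{Nt},\quad \eta(m)=(1-|m|^2)^2.
\]
We place the cutoff at $m$ because this point is the center of mass of the weight in Taylor's formula for $E$; see \eqref{taylor} below.

\begin{lemma}\label{sub}
For distinct $p,q\in\Omega$ with $|m|<1$,
\[
\cL\Phi>\kappa L\,\big(|D_p\Phi|+|D_q\Phi|\big).
\]
\end{lemma}

\begin{proof}
Translating $p$ and $q$ together fixes $t$ and translates $m$, so the first term of $\cL\Phi$ is $\omega a^{ij}\eta_{ij}$. The other two are found by differentiating
\[
\Phi(p+r\nu,q+s\nu)=\omega(t-r+s)\,\eta\big(m+\tfrac{2r+s}3\nu\big)
\]
at $r=s=0$. The result is
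\[
\cL\Phi=\omega\Big(a^{ij}-\frac49\nu_i\nu_j\Big)\eta_{ij}
-\frac23\Big(\omega'-\frac{2\omega}t\Big)\eta_\nu+2\Big(\omega''-\frac{\omega'}t\Big)\eta.
\]
Here $\omega'-2\omega/t=N\omega$ and $\omega''-\omega'/t=(N^2+3N/t)\omega$. With $\rho=1-|m|^2>0$ we also have $\eta_i=-4\rho m_i$ and $\eta_{ij}=8m_im_j-4\rho\delta_{ij}$. Using \eqref{elliptic} and $4n\kappa^2\le N$, we obtain
\[
\frac{\cL\Phi}\omega\ge\frac{40}9|m|^2-N\rho-\frac83N\rho|m|+\Big(2N^2+\frac{6N}t\Big)\rho^2.
\]
On the other hand, $|D_p\Phi|+|D_q\Phi|\le2\omega'\eta+\omega|D\eta|$ and $\kappa L\le N/4$, so
\[
\frac{\kappa L(|D_p\Phi|+|D_q\Phi|)}\omega\le\Big(\frac{N^2}2+\frac Nt\Big)\rho^2+N\rho|m|.
\]
Subtract, discard the positive term $5N\rho^2/t$, and use $\frac{11}3N\rho|m|\le N^2\rho^2+\frac{31}9|m|^2$. The difference is at least
\[
|m|^2+\tfrac12N^2\rho^2-N\rho=1+\tfrac12N^2\rho^2-(N+1)\rho\ge(\sqrt2N-N-1)\rho,
\]
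which is positive because $N\ge4$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
We begin in the setting of Section \ref{setup}, and put $T=\diam\Omega$. Parametrize pairs of points by $p=m-\frac13t\nu$ and $q=m+\frac23t\nu$, and consider $W=\Phi/E$ on the compact set
\[
\mathcal K=\{(m,t,\nu):\ |m|\le1,\ t\ge0,\ |\nu|=1,\ p,q\in\overline\Omega\}.
\]
When $|m|\le1$ and $0<t\le1$, the segment $[p,q]$ lies in $B_2\subset\Omega$, and Taylor's formula gives
\begin{equation}\label{taylor}
\frac{E(p,q)}{t^2}=\int_0^1(1-s)\,v_{\nu\nu}\big(m+(s-\tfrac13)t\nu\big)\,ds.
\end{equation}
So $W$ extends continuously to $t=0$, with $W(m,0,\nu)=2\eta(m)/v_{\nu\nu}(m)$. Let $W$ attain its maximum $W_0>0$ over $\mathcal K$ at $(m,t,\nu)$. Then $|m|<1$, since $\eta$ vanishes on $\partial B_1$.

\smallskip
\emph{Step 1. The maximum has $t>0$.} Because $v\in C^3$ and $\int_0^1(1-s)(s-\frac13)\,ds=0$, the right side of \eqref{taylor} has zero $t$-derivative at $t=0$. Hence $\partial_t\log W=N>0$ at $t=0$, which rules out a maximum there.

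\smallskip
\emph{Step 2. One of $p,q$ lies on $\partial\Omega$.} Otherwise $W_0E-\Phi$ has an interior local minimum at $(p,q)$. There $D\Phi=W_0DE$, and ellipticity and Proposition \ref{super} give
\[
\cL\Phi\le W_0\,\cL E\le\kappa L\,\big(|D_p\Phi|+|D_q\Phi|\big).
\]
This contradicts Lemma \ref{sub}.

\smallskip
\emph{Step 3. The bound at the origin.} By the definition of $E$ and the relation $q-m=2(m-p)$,
\[
E(p,q)=E(p,m)+E(m,q)+2\big(Dv(m)-Dv(p)\big)\cdot(m-p).
\]
All three terms are nonnegative. By Step 2, \eqref{inout} and \eqref{lower}, one of the first two is at least $\frac12$. Therefore, for every unit vector $\xi$,
\[
\frac2{v_{\xi\xi}(0)}=W(0,0,\xi)\le W_0\le2\Phi(p,q)\le2T^2e^{NT}.
\]
So the eigenvalues $\lambda_i+K$ of $D^2U(0)=(D^2v(0))^{-1}$ are at most $T^2e^{NT}$. Since $|\lambda_i|\le\lambda_i+K$ by \eqref{convex},
\begin{equation}\label{final}
|D^2u(0)|\le T^2e^{NT}\le e^{(N+1)T}.
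\end{equation}

\smallskip
\emph{Step 4. Scaling.} Now let $u$ be as in the theorem. The phase is continuous and never zero, so after replacing $u$ by $-u$ if necessary, it is positive. For $r<R$, apply \eqref{final} to
\[
\frac4{r^2}\,u\Big(\frac{rx}2\Big)-\frac2r\,Du(0)\cdot x,
\]
which has the same Hessian at the origin as $u$. For this function $L\le\frac R2\sup_{B_R}|D\psi|$, and so
\[
N+1\le5n\kappa^2\Big(1+R\sup_{B_R}|D\psi|\Big),\qquad
T\le4K+\frac4r\sup_{B_R}|Du|\le4\kappa\Big(1+\frac1r\sup_{B_R}|Du|\Big).
\]
Letting $r\to R$ proves \eqref{new}. Finally, \eqref{old} follows from $1+M\le2+M^{2n-2}$, valid for $M\ge0$ and $n\ge2$.
\end{proof}

\end{document}
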